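# A geometric Chevalley-Warning theorem

Claude

*Autonomous unpublished manuscript*

### Abstract

The geometric Chevalley-Warning conjecture is false. We show that it becomes true, for arbitrarily singular systems of equations over any field of characteristic zero or of large characteristic, once the total space of a rationally connected fibration is identified with its base. More generally, in characteristic zero the class of every smooth affine log uniruled variety vanishes after this identification. For the first degree outside the Chevalley-Warning range, we determine exactly when the congruence holds.

## 1. Introduction

Let $X\subseteq\mathbb P^n$ be the common zero locus of homogeneous polynomials $h_1,\dots,h_r$ of positive degrees $d_1,\dots,d_r$ over a field $k$. For finite fields, the theorem of Chevalley and Warning takes the following form, due to Ax [Ax64].

THEOREM 1. *If $k=\mathbb F_q$ and $d_1+\cdots+d_r\leqslant n$, then $\#X(\mathbb F_q)=1 \bmod q$.*

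One would like to deduce this congruence from a decomposition of $X$ itself. Write $K_0(\mathrm{Var}_k)$ for the Grothendieck ring of $k$-varieties and $\mathbb L$ for the class of the affine line. Brown and Schnetz asked whether $[X]=1\bmod\mathbb L$ for hypersurfaces of degree at most $n$ [BS12, Question 26]. Over algebraically closed fields of characteristic zero, this statement became known as the geometric Chevalley-Warning conjecture [Lia13].

Huh disproved the conjecture with a singular quartic threefold [Huh13]. By the theorem of Larsen and Lunts [LL03], every stably irrational smooth Fano hypersurface is another counterexample. Thus the conjecture is now known to fail for cubic threefolds [EGFS25] and for all degrees $4\leqslant d\leqslant n$ [CTP16, Sch19, Hot26, BBPZ26].

We show that a single change repairs it.

DEFINITION 2. A *rationally connected fibration* is a surjective morphism $Y\to B$ of smooth projective $k$-varieties whose geometric generic fiber is smooth, connected, and separably rationally connected. Let $\mathcal R\subseteq K_0(\mathrm{Var}_k)$ be the ideal generated by the differences $[Y]-[B]$ for all such morphisms.

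The ideal $\mathcal R$ contains $\mathbb L=[\mathbb P^1]-1$. Over $\mathbb F_q$, the number of points modulo $q$ factors through the quotient by $\mathcal R$ [FR05]. In characteristic zero, this quotient is the free abelian group on the birational classes of non-uniruled varieties (Proposition 6). In particular, it still distinguishes any two non-isomorphic curves of positive genus, or K3 surfaces.

THEOREM 3. *For each $n$ there is an integer $p_0(n)$ with the following property. If $d_1+\cdots+d_r\leqslant n$, and the characteristic of $k$ is zero or greater than $p_0(n)$, then*
$$[X]=1 \mod \mathcal R .$$

Here $X$ may be reducible, nonreduced, or of excess dimension, and it need not have a rational point.

In characteristic zero, the proof uses the degrees only through the canonical class of the complement of a hypersurface. An *snc compactification* of a smooth variety $U$ is a smooth projective variety $Y$ with a reduced simple normal crossing divisor $S$ such that $U=Y\setminus S$. Call $U$ *log uniruled* if $K_Y+S$ is not pseudoeffective for some snc compactification.

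THEOREM 4. *If $U$ is a smooth affine log uniruled variety over a field of characteristic zero, then*
$$[U]=0\mod\mathcal R .$$

When the degrees add up to $n+1$, the number of points modulo $p$ is governed by the Hasse invariant. The geometric counterpart is the following.

THEOREM 5. *Let $k$ be algebraically closed of characteristic zero. Suppose that $d_1+\cdots+d_r=n+1$ and $h_1\cdots h_r\neq0$, and let $H$ be the divisor of $h_1\cdots h_r$. Then*
$$[X]=1\mod\mathcal R\quad\text{if and only if}\quad(\mathbb P^n,H)\text{ is not log canonical}.$$
*If the pair is log canonical, there is a projective variety $W$, with canonical singularities and $K_W\sim0$, such that $[X]-1$ is congruent to an integral combination of non-uniruled smooth projective varieties dominated by $W$.*

It would not be enough in Theorem 3 to identify rationally connected varieties with a point. Fibrations over non-uniruled bases are already needed for a quintic fourfold (Proposition 7).

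Several geometric properties of singular varieties in the Chevalley-Warning range were known before. Bloch, Esnault, and Levine decomposed the diagonal of a singular hypersurface in motivic cohomology with rational coefficients [BEL05]. In characteristic zero, $X$ contains a geometrically irreducible subvariety [Kol07], and even a rationally connected one [HX09]. De Fernex, Kollár, and Xu proved that the dual complex of a degeneration of rationally connected varieties is contractible [dFKX17].

Our method comes from the last of these papers. The matching of strata in Proposition 10 is the one in the proof of [dFKX17, Theorem 19]. Boundaries supporting a positive divisor were used in a similar way in [KX16]. The closest earlier work is that of Burke, who matches the strata of a degenerate fiber of a rationally connected fibration in pairs that are rationally connected over a common base [Bur26, Theorem 8.2]. His results should give another route to Theorem 3. We instead run the minimal model program on a compactification of an affine variety. No rationally connected smoothing is needed, and this is what gives Theorems 4 and 5.

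We do not know whether Theorem 3 holds in small characteristic. The original congruence modulo $\mathbb L$ remains open for smooth complex cubics of dimension at least four.

## 2. The class of an affine variety

Varieties are integral. The field $k$ has characteristic zero, except in the last part of Section 2.5. We use the terminology of [KM98, Kol13] for singularities of pairs.

### 2.1 The quotient ring

Call a variety *non-uniruled* if its geometric components are not uniruled. For a smooth projective variety $Y$, write $R(Y)$ for the base of its maximal rationally connected fibration [Kol96, IV.5]. It is unique up to birational equivalence, and hence defined over $k$. By [GHS03], it is non-uniruled, and $R(Y)$ is birational to $R(B)$ for every rationally connected fibration $Y\to B$.

PROPOSITION 6. *The assignment $[Y]\mapsto R(Y)$, for smooth projective $Y$, identifies $K_0(\mathrm{Var}_k)/\mathcal R$ with the free abelian group on the birational classes of non-uniruled $k$-varieties.*

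*Proof.* The group $K_0(\mathrm{Var}_k)/(\mathbb L)$ is free on the stable birational classes of smooth projective varieties [LL03, Bit04]. The assignment therefore defines a homomorphism on it.

The product of a rationally connected fibration with a smooth projective variety is a disjoint union of rationally connected fibrations. So the differences in Definition 2 generate $\mathcal R$ as a group, and the homomorphism vanishes on $\mathcal R$.

For the inverse, send a non-uniruled variety to any of its smooth projective models. This is well defined because birational morphisms are rationally connected fibrations. It is an inverse because $Y\dashrightarrow R(Y)$ can be resolved to a rationally connected fibration. □

For any variety $Z$, write $\{Z\}\in K_0(\mathrm{Var}_k)/\mathcal R$ for the class of a smooth projective model of $Z$.

Let $\mathcal R_0\subseteq\mathcal R$ be the ideal generated by the classes $[V]-1$, with $V$ smooth, projective, and rationally connected. The next example shows that $\mathcal R_0$ is too small. Hypersurfaces with anisotropic quadratic singularities along a subvariety also underlie the degenerations in [BBPZ26].

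PROPOSITION 7. *Let $Q_0,Q_1,Q_2$ be general quadratic forms in $\mathbb C[z_0,\dots,z_5]$. The quintic*
$$X=\{z_0Q_0^2+z_1Q_1^2+z_2Q_2^2=0\}\subseteq\mathbb P^5$$
*satisfies $[X]\neq1\bmod\mathcal R_0$.*

*Proof.* The surface $Z=\{Q_0=Q_1=Q_2=0\}$ is a smooth K3 surface, on which $z_0z_1z_2=0$ is an snc divisor.

We first check that $X$ is smooth outside $Z$. At a point where some $z_iQ_i$ is nonzero, a singularity imposes six independent conditions on the first jets of the $Q_i$. Hence a general $X$ has no such singular point. Where all the $z_iQ_i$ vanish, the differential of the equation is $\sum Q_i^2\,dz_i$, and this vanishes only on $Z$.

The exceptional divisor of the blowup $\widetilde X$ of $X$ along $Z$ is the conic bundle
$$E=\{z_0y_0^2+z_1y_1^2+z_2y_2^2=0\}\subseteq Z\times\mathbb P^2 .$$
It is smooth by the snc condition, so $\widetilde X$ is smooth. The general fiber of $(Q_0:Q_1:Q_2):\widetilde X\to\mathbb P^2$ is a quartic del Pezzo surface, so $\widetilde X$ is rationally connected. The conic bundle $E\to Z$ has no rational section: at a point of $Z$ where $z_1=z_2=0$, its equation is $y_0^2+sy_1^2+ty_2^2$ for local coordinates $s,t$, and this form is anisotropic over $\mathbb C((s))((t))$.

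For smooth projective $Y$, put $\psi(Y)=1$ if $R(Y)$ is birational to $Z$ and a resolution of $Y\dashrightarrow R(Y)$ has a rational section. Put $\psi(Y)=0$ otherwise. By the Lang-Nishimura lemma, $\psi$ is a birational invariant. It is unchanged by taking the product with a rationally connected variety. It therefore defines an additive function on $K_0(\mathrm{Var}_{\mathbb C})/\mathcal R_0$. We have $\psi(1)=0$, while
$$\psi([X])=\psi(\widetilde X)-\psi(E)+\psi(Z)=1. \qquad\square$$

### 2.2 Strata

Let $(Y,S)$ be a projective $\mathbb Q$-factorial dlt pair, with $S=\sum D_i$ reduced. Write
$$D_I=\bigcap_{i\in I}D_i,\qquad D_\emptyset=Y.$$
A *stratum* is an irreducible component of some $D_I$. In particular, $Y$ is a stratum. We use three standard results.

(i) The irreducible components of $D_I$ are normal, pairwise disjoint, and of codimension $|I|$ [Kol13, Theorem 4.16].

(ii) Let $\Delta$ be obtained from $S$ by slightly lowering some coefficients, and let $Z$ be a stratum of $\lfloor\Delta\rfloor$. Adjunction gives a dlt pair $(Z,\Delta_Z)$ with $K_Z+\Delta_Z\sim_{\mathbb Q}(K_Y+\Delta)|_Z$. Its log canonical centers are the strata of $\lfloor\Delta\rfloor$ properly contained in $Z$ [Kol13, Theorem 4.19].

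(iii) Let $g:Z\to T$ be a projective morphism of normal varieties with $g_*\mathcal O_Z=\mathcal O_T$. If $\Delta_Z\geqslant0$ and $-(K_Z+\Delta_Z)$ is $g$-ample, then the non-klt locus of $(Z,\Delta_Z)$ meets each geometric fiber in a connected, possibly empty, set [Kol92, Theorem 17.4].

DEFINITION 8. We set
$$e(Y,S):=\sum_{Z}(-1)^{\operatorname{codim}Z}\{Z\}\ \in\ K_0(\mathrm{Var}_k)/\mathcal R,$$
where the sum is over all strata.

If $(Y,S)$ is an snc compactification of $U$, then $e(Y,S)$ is the class of $U$, by inclusion-exclusion.

LEMMA 9. *Let $\varphi:Y\to T$ be a projective morphism such that $\varphi_*\mathcal O_Y=\mathcal O_T$ and $-(K_Y+S)$ is $\varphi$-ample. Then*

(a) *distinct irreducible components of $D_I$ have disjoint images in $T$,*

(b) *$\varphi(Z\cap D_j)=\varphi(Z)\cap\varphi(D_j)$ for every stratum $Z$ and every $j$, and*

(c) *$\{Z\}=\{\varphi(Z)\}$ for every stratum $Z$.*

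*Proof.* Let $F$ be a geometric fiber of $\varphi$, and let $M$ be the set of indices $j$ for which $D_j$ meets $F$. We claim that, for every $I\subseteq M$, the set $D_I\cap F$ is nonempty, connected, and meets $D_j$ for all $j\in M$.

This holds for $I=\emptyset$. Suppose that it holds for $I$. By (i), $D_I\cap F$ lies in a single component $Z$ of $D_I$. Being connected, it is a geometric fiber of the Stein factorization of $Z\to T$.

Choose $i,j\in M\setminus I$, possibly equal, and slightly lower the coefficients of $S$ outside $I\cup\{i,j\}$. This preserves the relative ampleness. By (ii), the resulting pair on $Z$ has non-klt locus $Z\cap(D_i\cup D_j)$. By (iii), the set
$$D_I\cap F\cap(D_i\cup D_j)$$
is connected. Taking $i=j$ shows that $D_{I\cup\{i\}}\cap F$ is connected. Taking $i\neq j$ shows that it meets $D_j$, because two nonempty closed sets with connected union intersect. This proves the claim.

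Parts (a) and (b) follow. The claim also shows that $Z\to\varphi(Z)$ has geometrically connected fibers for every stratum $Z$.

For (c), slightly lower the coefficients of all the components of $S$ not containing $Z$. Then $(Z,\Delta_Z)$ is klt and $-(K_Z+\Delta_Z)$ is ample over $\varphi(Z)$. The geometric generic fiber of $Z\to\varphi(Z)$ is therefore a klt log Fano variety. Such a variety is rationally connected [Zha06, HM07]. Passing to smooth projective models gives $\{Z\}=\{\varphi(Z)\}$. □

PROPOSITION 10. *Let $\varphi:Y\to T$ be the contraction of a $(K_Y+S)$-negative extremal ray. Suppose that some component $D$ of $S$ is positive on this ray.*

(a) *If $\dim T<\dim Y$, then $e(Y,S)=0$.*

(b) *If $\varphi$ is birational, and $(Y^+,S^+)$ is the result of the divisorial contraction or flip, then $e(Y,S)=e(Y^+,S^+)$.*

*Proof.* Let $\Sigma\subseteq T$ be the closed set over which the fibers of $\varphi$ have positive dimension. Since $D$ is $\varphi$-ample, $\Sigma\subseteq\varphi(D)$. Say that a stratum *lies over* $\Sigma$ if its image is contained in $\Sigma$.

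Let $Z\not\subseteq D$ be a stratum over $\Sigma$. Lemma 9(b) gives $\varphi(Z\cap D)=\varphi(Z)$. Since this set is irreducible, Lemma 9(a) shows that $Z\cap D$ is irreducible. Thus $Z\cap D$ is a stratum over $\Sigma$, and Lemma 9(c) gives
$$\{Z\cap D\}=\{Z\}.$$
The contributions of $Z$ and $Z\cap D$ to $e(Y,S)$ cancel.

Conversely, every stratum $N\subseteq D$ is a component of $Z\cap D$ for a unique stratum $Z\not\subseteq D$. In case (a) we have $\Sigma=T$, so all the strata cancel in pairs.

In case (b), let $\varphi^+:Y^+\to T$ be the induced morphism, which is the identity for a divisorial contraction. The pair $(Y^+,S^+)$ is $\mathbb Q$-factorial and dlt, and it agrees with $(Y,S)$ over $T\setminus\Sigma$. The discrepancies of divisors centered over $\Sigma$ strictly increase [KM98, Lemma 3.38]. Hence no stratum of $(Y^+,S^+)$ lies over $\Sigma$, and its strata are the birational transforms of those strata of $(Y,S)$ which do not lie over $\Sigma$.

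It remains to show that all strata over $\Sigma$ have been paired. That is, if $N\subseteq D$ lies over $\Sigma$, we must show that the corresponding $Z$ does too.

Note first that the transform $D^+$ of $D$ contains $(\varphi^+)^{-1}(\Sigma)$.

1. If $\varphi$ is divisorial, its exceptional divisor is negative on the ray, and so differs from $D$. Then $D^+=\varphi(D)\supseteq\Sigma$.
2. If $\varphi$ is small, then $-D^+$ is $\varphi^+$-ample, so $D^+$ contains every fiber of positive dimension. It contains any one-point fiber over $\Sigma$ because $\Sigma\subseteq\varphi^+(D^+)$.

Suppose that $Z$ does not lie over $\Sigma$, and let $Z^+$ be its transform. Choose $t\in\varphi(N)$. Then $Z^+$ has a point over $t$, and this point is in $D^+$. So some component of $Z^+\cap D^+$ has $t$ in its image. This component is a stratum of $(Y^+,S^+)$. It is therefore the transform of a component $N'$ of $Z\cap D$ which does not lie over $\Sigma$. Now $N'\neq N$ and $t\in\varphi(N)\cap\varphi(N')$, contradicting Lemma 9(a). □

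### 2.3 Proof of Theorem 4

Let $U$ be a smooth affine variety of positive dimension. Call an snc compactification $(Y,S)$ of $U$ *good* if there is an effective ample divisor $A$ with support $S$.

Every snc compactification is dominated by a good one. To see this, embed $U$ as a closed subvariety of an affine space, and let $\overline U$ be its projective closure. By Hironaka's theorem, a sequence of blowups $g:Y\to\overline U$ with centers outside $U$ produces an snc compactification dominating the given one. There is a divisor $E$ supported on $S$ such that $-E$ is $g$-ample. If $H_\infty$ is the hyperplane section at infinity, we may take $A=m\,g^*H_\infty-E$ for large $m$.

PROPOSITION 11. *Let $(Y,S)$ be a good compactification of $U$.*

(a) *If $K_Y+S$ is not pseudoeffective, then $[U]=0\bmod\mathcal R$.*

(b) *If $K_Y+S$ is pseudoeffective, then there is a $(K_Y+S)$-minimal model program ending with a dlt pair $(Y',S')$ such that $K_{Y'}+S'$ is nef and $[U]=e(Y',S')\bmod\mathcal R$.*

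*Proof.* Choose a small rational $\epsilon>0$ and a large integer $m$. Choose general effective $\mathbb Q$-divisors $A'\sim_{\mathbb Q}\epsilon A$ and $C\sim_{\mathbb Q}mA$ with small coefficients, and put
$$\Delta:=S-\epsilon A+A' .$$
Then $\Delta$ is big, $(Y,\Delta+C)$ is klt, and $K_Y+\Delta+C$ is nef. Under these hypotheses, the $(K_Y+\Delta)$-minimal model program with scaling of $C$ exists and terminates [BCHM10, Corollary 1.4.2]. See [LM22] for fields which are not algebraically closed. The program ends with a minimal model if $K_Y+\Delta$ is pseudoeffective, and with a Mori fiber space otherwise.

Since $\Delta\sim_{\mathbb Q}S$, this is also a $(K_Y+S)$-minimal model program. All the pairs $(Y_i,S_i)$ which appear are $\mathbb Q$-factorial and dlt [KM98, Corollary 3.44].

Let $A_i$ be the pushforward of $A$ to $Y_i$. By the definition of scaling, the ray $\rho$ contracted at the $i$-th step satisfies
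$$(K_{Y_i}+S_i)\cdot \rho<0\quad\text{and}\quad(K_{Y_i}+S_i+\lambda A_i)\cdot \rho=0$$
for some $\lambda>0$. Hence $A_i\cdot \rho>0$. Since $A_i$ is effective and supported on $S_i$, some component of $S_i$ is positive on $\rho$.

Therefore Proposition 10 applies at every step, including the final contraction in case (a). The assertions follow from $[U]=e(Y,S)$. □

If $K+S$ is not pseudoeffective on one snc compactification, then it is not pseudoeffective on any snc compactification dominating it. So Proposition 11(a) proves Theorem 4.

### 2.4 Proof of Theorem 5

Let $P$ be a smooth projective variety, and let $H_1,\dots,H_r$ be effective ample divisors on $P$. For nonempty $I\subseteq\{1,\dots,r\}$, the variety
$$U_I:=P\setminus\bigcup_{i\in I}H_i$$
is smooth and affine. Inclusion-exclusion gives
$$[H_1\cap\cdots\cap H_r]=[P]+\sum_{I\neq\emptyset}(-1)^{|I|}[U_I]. \tag{1}$$

LEMMA 12. *If $K_P+\sum_{i\in I}H_i$ is not pseudoeffective, then $[U_I]=0\bmod\mathcal R$.*

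*Proof.* Take an snc compactification $(Y,S)$ of $U_I$ with a morphism to $P$. The pushforward of $K_Y+S$ is at most $K_P+\sum_{i\in I}H_i$. Hence $U_I$ is log uniruled, and Theorem 4 applies. □

In the situation of Theorem 5, take $P=\mathbb P^n$, and let $H_i$ be the divisor of $h_i$. Lemma 12 applies to every proper subset $I$. Writing $U=\mathbb P^n\setminus H$, we get
$$[X]-1=(-1)^r[U]\mod\mathcal R .$$

Choose a good compactification $(Y,S)$ of $U$ with a morphism $g:Y\to\mathbb P^n$, and write
$$K_Y+S=g^*(K_{\mathbb P^n}+H)+F\sim F .$$
The coefficients of $F$ are the log discrepancies of $(\mathbb P^n,H)$ along the components of $S$. So the pair is log canonical if and only if $F\geqslant0$. In any case,
$$g_*F=H_{\mathrm{red}}-H\leqslant0 .$$

Suppose that $K_Y+S$ is pseudoeffective. Let $(Y',S')$ be as in Proposition 11(b), and let $F'$ be the pushforward of $F$ to $Y'$. On a common resolution, with morphisms $u$ to $Y$ and $v$ to $Y'$, we have
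$$u^*F=v^*F'+E,\qquad E\geqslant0 .$$
The divisor $v^*F'$ is nef, and the pushforward of $-v^*F'$ to $\mathbb P^n$ is effective. The negativity lemma [KM98, Lemma 3.39] shows that $-v^*F'$ is effective. A nef divisor on a projective variety whose negative is effective is zero. Thus $F'=0$ and $F\geqslant0$.

Consequently, if $(\mathbb P^n,H)$ is not log canonical, then $K_Y+S$ is not pseudoeffective, and $[X]=1\bmod\mathcal R$.

Suppose now that the pair is log canonical. Then $F$ is effective and $g$-exceptional, so $h^0(Y,K_Y+S)=1$. The Euler characteristic of the structure sheaf takes the same value on the total space and the base of a rationally connected fibration [Kol86, Theorem 7.1]. By Proposition 6, it defines an additive function $\chi$ on $K_0(\mathrm{Var}_k)/\mathcal R$. We have
$$\chi([U])=\sum_I(-1)^{|I|}\chi(\mathcal O_{D_I})=\chi(Y,\mathcal O_Y(-S))=(-1)^n\chi(Y,K_Y+S)=(-1)^n .$$
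The last equality follows from Kawamata-Viehweg vanishing, since $S=\lceil\epsilon A\rceil$ for small $\epsilon>0$. Hence $[X]\neq1\bmod\mathcal R$.

Finally, in this case $K_{Y'}+S'\sim F'=0$. The minimal strata of such a dlt pair are birational to each other [Kol13, Theorem 4.40]. Let $W$ be one of them. Adjunction gives a klt pair $(W,\Delta_W)$ with $K_W+\Delta_W\sim0$. Since $\Delta_W$ is integral, it vanishes, and $W$ has canonical singularities.

Every stratum $Z$ carries a dlt log Calabi-Yau structure and contains a minimal stratum. Every log canonical center of a dlt log Calabi-Yau pair dominates the base of its maximal rationally connected fibration [KX16, Proposition 19]. Therefore each term $\{Z\}$ of $e(Y',S')$ is the class of a non-uniruled variety dominated by $W$. This proves Theorem 5.

### 2.5 Proof of Theorem 3

We may discard the polynomials $h_i$ which vanish identically. In characteristic zero, Lemma 12 applies to every term of the sum in (1). Hence
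$$[X]=[\mathbb P^n]=1\mod\mathcal R .$$

We deduce the case of large characteristic by spreading out. For given $n$ there are finitely many choices of degrees, so fix one. Let $\mathcal X\to\mathcal A$ be the universal zero locus over the affine space over $\mathbb Z$ which parametrizes the coefficients of $h_1,\dots,h_r$.

Let $V\subseteq\mathcal A$ be an integral closed subscheme whose function field $K$ has characteristic zero. The case already proved gives an identity
$$[\mathcal X_K]-1=\sum_j a_j\big([Y_j]-[B_j]\big)$$
in $K_0(\mathrm{Var}_K)$, where the $Y_j\to B_j$ are rationally connected fibrations. It follows from finitely many isomorphisms and scissor relations. These extend over a dense open subscheme $V^\circ\subseteq V$.

After shrinking $V^\circ$, we may assume the following.

1. The schemes $Y_j$ and $B_j$ are smooth and projective over $V^\circ$.
2. The morphism $Y_j\to B_j$ is smooth, with geometrically connected and separably rationally connected fibers, over an open subset $B_j^\circ\subseteq B_j$. Here we use that separable rational connectedness is an open condition [Kol96, IV.3.11].
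3. The set $B_j^\circ$ and its inverse image in $Y_j$ are dense in every fiber over $V^\circ$.

Specializing at any field-valued point $s$ of $V^\circ$ then gives $[\mathcal X_s]=1\bmod\mathcal R$.

By noetherian induction, the congruence holds at all field-valued points of $\mathcal A$ outside finitely many integral closed subschemes of positive characteristic. Take $p_0(n)$ larger than all these characteristics. This proves Theorem 3.

*Remark* 13. In characteristic zero, the same argument shows that
$$[H_1\cap\cdots\cap H_r]=[P]\mod\mathcal R$$
for effective ample divisors $H_i$ on any smooth projective variety $P$, provided that $K_P+\sum H_i$ is not pseudoeffective.

*Remark* 14. In characteristic zero, resolution of singularities expresses $[X]$ as an integral combination of smooth projective varieties mapping to $X$. By Theorem 3 and Proposition 6, one of them has rationally connected quotient $\operatorname{Spec}k$. Thus Theorem 3 contains the results of [Kol07, HX09] on subvarieties of $X$ recalled in the introduction. Together with [FR05], it also gives Theorem 1 in characteristic greater than $p_0(n)$.
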